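\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sP}{\mathsf P}
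\newcommand{\Ani}{\mathsf{Ani}}
\newcommand{\Syn}{\mathsf{Syn}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\crys}{\mathrm{crys}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\title{Higher classifying stacks can be approximated by smooth projective varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite group scheme $G$, the Godeaux--Serre construction gives smooth projective varieties whose cohomology in low degrees is that of $BG\times B\Gm$. We show that, over a perfect field of characteristic $p$, one may replace $BG$ by any pointed connected truncated higher stack whose homotopy sheaves are finite group schemes, such as $B^n\mu_p$ or $B^n\alpha_p$. Hodge, de Rham and crystalline cohomology are reproduced exactly in all degrees below the dimension of the variety. As an application, we realize arbitrary finite unipotent group schemes as unipotent homotopy group schemes of smooth projective varieties. The main step is an analogue of the Kan--Thurston theorem for finite group schemes.
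\end{abstract}

\section{Introduction}

\subsection{Background from topology and complex geometry}

A basic source of torsion in the cohomology of complex projective varieties is the following result.

\begin{theorem}[Serre~\cite{Ser58}; Atiyah--Hirzebruch~\cite{AH62}]\label{serre}
Let $G$ be a finite group and $d\geq 2$. There is a smooth complex projective variety $X$ of dimension $d$ with a $d$-connected map $X\to BG\times\mathbb{CP}^\infty$.
\end{theorem}

One would like to replace $BG$ by a space with higher homotopy groups. If only cohomology is at stake, a theorem of Kan and Thurston suggests a way to do so.

\begin{theorem}[Kan--Thurston~\cite{KT76}]
For every connected space $Y$ there is a discrete group $G$ and a map $BG\to Y$ with acyclic homotopy fibers.
\end{theorem}

The groups of Kan and Thurston are infinite, so they cannot be used in Theorem~\ref{serre}.

\subsection{Background and results in positive characteristic}

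Fix a perfect field $k$ of characteristic $p>0$. Over $k$, Serre's construction applies to finite group schemes, including non-reduced ones, and it has had many uses.

\begin{example}
\begin{enumerate}
\item[(1)] Serre \cite{Ser58} used $\mathbb Z/p$ to obtain a surface violating Hodge symmetry.
\item[(2)] Raynaud \cite{Ray79} used finite flat group schemes over discrete valuation rings to study the torsion of Picard schemes. Bhatt--Morrow--Scholze \cite[\S2.2]{BMS18} used them to compare \'etale and crystalline torsion.
\item[(3)] Li--Yang \cite{LY26} used $\alpha_p$ to obtain a fourfold with asymmetric Hodge--Witt numbers.
\item[(4)] Bassan \cite{Bas26} used the construction to realize finite group schemes as fundamental group schemes of smooth projective varieties.
\end{enumerate}
\end{example}

The cohomological counterpart of Theorem~\ref{serre} is due to Antieau--Bhatt--Mathew. Following them, we call a morphism a \emph{Hodge $d$-equivalence} if pullback on $H^j(-,\Lambda^iL_{-/k})$ is bijective for $i+j<d$ and injective for $i+j=d$.

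\begin{theorem}[{\cite[Theorem~1.2 and its proof]{ABM21}}]\label{abm}
Let $G$ be a finite group scheme over $k$ and $d\geq1$. There is a smooth projective variety $X$ of dimension $d$ with a Hodge $d$-equivalence $X\to BG\times B\Gm$.
\end{theorem}

Higher stacks arise naturally in this subject. For a finite commutative group scheme $\Pi$, the Eilenberg--MacLane stack $B^n\Pi$ represents flat cohomology $H^n(-,\Pi)$, and Mondal \cite[Remark~3.16]{Mon21} related its crystalline cohomology to Dieudonn\'e theory. Mondal--Reinecke \cite{MR23}, building on To\"en \cite{Toe06}, attached to a variety $X$ a higher stack whose homotopy group schemes $\pi_i^{\mathrm U}(X)$ extend Nori's unipotent fundamental group scheme. They also asked whether certain higher stacks, their formal spheres, can be approximated by smooth proper schemes. We consider the approximation problem for the higher analogues of $BG$.

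\begin{definition}
A \emph{finite higher gerbe} over $k$ is a pointed, connected, truncated higher stack all of whose homotopy sheaves are finite group schemes over $k$.
\end{definition}

There is no restriction on the action of $\pi_1$ or on the Postnikov invariants.

\begin{question}
Does Theorem~\ref{abm} remain true when $BG$ is replaced by $B^n\Pi$, or by an arbitrary finite higher gerbe?
\end{question}

We show that it does.

\begin{theorem}[Main result, Theorem~\ref{variety}]\label{main}
Let $\cY$ be a finite higher gerbe over $k$ and $d\geq1$. There is a smooth projective variety $X$ of dimension $d$ over $k$ with a Hodge $d$-equivalence
\[X\longrightarrow \cY\times B\Gm.\]
The induced maps on de Rham and crystalline cohomology are bijective in degrees less than $d$ and injective in degree $d$.
\end{theorem}

This gives a realization theorem for homotopy group schemes in all degrees.

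\begin{corollary}[Corollary~\ref{unipotent}]
Suppose that $k$ is algebraically closed. Let $\Pi_1,\ldots,\Pi_n$ be finite unipotent group schemes, with $\Pi_i$ commutative for $i\geq2$. There is a smooth projective variety $X$ of dimension $n+1$ with $\pi_i^{\mathrm U}(X)\simeq\Pi_i$ for $1\leq i\leq n$. The Postnikov invariants can be prescribed as well.
\end{corollary}

For $B^n\Pi$, and more generally for the stack associated with a complex of finite flat group schemes, the construction also works in mixed characteristic; see Theorem~\ref{mixed}.

\begin{remark}
As far as we know, Theorem~\ref{main} is new already for $B^2\mu_p$ and $B^2\alpha_p$. Some finiteness hypothesis is needed, since $H^n(B^n\mathbb G_a,\cO)$ is infinite-dimensional. Our hypothesis excludes the formal spheres of \cite{MR23}, whose homotopy group schemes are only profinite. The theorem concerns $p$-adic cohomology theories, and we make no claim about $\ell$-adic torsion.
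\end{remark}

\subsection{Outline of the proof}

We call a morphism of stacks \emph{$N$-acyclic} if the reduced mod $p$ homology sheaves of its fibers vanish in degrees at most $N$. Such a morphism is a Hodge $(N+1)$-equivalence. By Theorem~\ref{abm}, it is therefore enough to prove the following analogue of the Kan--Thurston theorem.

\begin{theorem}[Theorem~\ref{KT}]
For every finite higher gerbe $\cY$ over $k$ and every $N\geq0$, there is a finite group scheme $G$ over $k$ with an $N$-acyclic morphism $BG\to\cY$.
\end{theorem}

The proof has three steps.
\begin{enumerate}
\item[(1)] Using Scorichenko's theorem on the stable homology of general linear groups, we replace the stack associated with a complex of group schemes by one whose complex sits one degree lower (Corollary~\ref{deloop}). The price is an extra factor coming from the homology of $\GL_r(\mathbb Z/q)$, where $q$ kills the complex.
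\item[(2)] For $q=p$ the extra factor is trivial, by a theorem of Quillen. We use this case to remove the factor for every $q$. This proves the theorem for stacks associated with complexes, over any base (Theorem~\ref{linear}).
\item[(3)] We show that a class of positive degree in the flat cohomology of $BG$ vanishes after the coefficients are enlarged to another finite group scheme (Proposition~\ref{efface}). This reduces each Postnikov invariant to an ordinary group extension.
\end{enumerate}

\subsection{The idea of the construction, with two examples}

The cup product expresses a class of degree two through classes of degree one. A sum of many such products, taken up to change of basis, behaves like a universal class of degree two.

\begin{example}[Example~\ref{EM}]
Let $\Pi$ be killed by $p$ and let $V=\Fp^r$. Evaluation $V\times\Hom(V,\Pi)\to\Pi$ is the cocycle of a Heisenberg group scheme, and it defines a morphism $BV\times B\Hom(V,\Pi)\to B^2\Pi$. The source has much more cohomology than the target. For large $r$, the excess disappears in low degrees when we divide by $\GL(V)$. Thus $B^2\mu_p$ and $B^2\alpha_p$ are approximated by the classifying stacks of
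\[\bigl((\mathbb Z/p)^r\times\mu_p^r\bigr)\rtimes\GL_r(\Fp)\qquad\text{and}\qquad\bigl((\mathbb Z/p)^r\times\alpha_p^r\bigr)\rtimes\GL_r(\Fp).\]
\end{example}

\begin{example}[Lemma~\ref{twist}]
Suppose that $\cY$ has just two homotopy group schemes $G$ and $\Pi$, in degrees $1$ and $2$, with Postnikov invariant $c\in H^3(BG,\Pi)$. Embed $\Pi$ in a finite $G$-module $M_2$ in which $c$ vanishes, and put $M_1=M_2/\Pi$. Then $\cY$ is an ordinary gerbe with fiber $BM_1$ over $B^2M_2/G$. If $p$ kills $M_2$, the preceding example approximates $B^2M_2/G$ by some $BG'$. The pullback of our gerbe to $BG'$ is the classifying stack of an extension of $G'$ by $M_1$, and it approximates $\cY$.

When $G$ is non-reduced, the module $M_2$ that we construct need not be killed by $p$, even if $\Pi$ is. This is why step (2) is needed.
\end{example}

\section*{Notation and conventions}

\begin{enumerate}
\item The field $k$ is perfect of characteristic $p$, and $R$ denotes a Noetherian ring. Varieties are geometrically integral.
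\item We write $\Ani$ for the $\infty$-category of anima \cite{Lur09}. Homology of anima is taken with coefficients in $\Fp$. A connected anima is \emph{$p$-finite} if it is truncated and its homotopy groups are finite $p$-groups.
\item A \emph{stack} over $R$ is a sheaf of anima on affine $R$-schemes of finite type, for the syntomic topology. Anima and finite groups are also viewed as constant stacks and constant group schemes.
\item For the stacks in this paper, the syntomic and fppf topologies give the same objects. Indeed, torsors under finite flat group schemes are syntomic covers. Moreover, a finite flat commutative group scheme is the kernel of an isogeny of smooth affine commutative group schemes \cite[Proposition~2.2.1]{Beg80}. Hence its fppf cohomology classes of positive degree vanish on syntomic covers, and its cohomology is the same in both topologies.
\item For a finite flat group scheme $G$, a \emph{finite $G$-module} is a finite flat commutative group scheme on which $G$ acts by automorphisms. We identify it with an abelian sheaf on $BG$. We write $H^i(BG,*;\Pi)$ for cohomology relative to the base point.
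\item Complexes of modules and of group schemes are graded homologically. For a complex $M$ in non-negative degrees, $K(M)$ is the anima, or stack, given by the Dold--Kan correspondence. Thus $B^n\Pi=K(\Pi[n])$. If $G$ acts on $M$, then $K(M)/G$ is the homotopy quotient.
\item We write $\sD^{\geq n}$ for complexes with no cohomology in degrees less than $n$.
\end{enumerate}

\section*{Preliminaries on homotopy coends}

Let $\sC$ be a small category and $\cB\colon\sC^\op\times\sC\to\Ani$ a functor. Its homotopy coend $\int^{\sC}\cB$ is the geometric realization of
\[[a]\longmapsto\coprod_{c_0\to\cdots\to c_a}\cB(c_a,c_0).\]
For a bifunctor $B$ with values in $\Fp$-vector spaces, the same formula gives a simplicial vector space, whose homology is the Hochschild homology $\HH_*(\sC;B)$. We will need three standard facts.
\begin{enumerate}
\item[(C1)] The skeletal filtration gives a spectral sequence $E^2_{a,b}=\HH_a(\sC;H_b\cB)\Rightarrow H_{a+b}(\int^{\sC}\cB)$, natural in the pair $(\sC,\cB)$.
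\item[(C2)] If $\sC$ is a group $H$, the coend is the homotopy quotient for the conjugation action. If $\sC=H\times\sC'$ and $\cB$ is pulled back from $\sC'$, the coend is $BH\times\int^{\sC'}\cB$.
\item[(C3)] The coend preserves colimits in $\cB$. For $\Phi\colon\sC^\op\to\Ani$ and $c\in\sC$, the coend of $(x,y)\mapsto\Phi(x)\times\Hom(c,y)$ is $\Phi(c)$, naturally in $\Phi$ and $c$.
\end{enumerate}

\section{Cohomology of higher stacks and acyclic morphisms}

In this section we give a criterion for a morphism to induce isomorphisms on $p$-adic cohomology in a range. It involves only the homology of the fibers, so we will never have to compute a cotangent complex.

\subsection{Acyclic morphisms}

Let $f\colon\cX\to\cY$ be a morphism of stacks or of anima. Pullback of sheaves of complexes of $\Fp$-vector spaces has a left adjoint $f_\sharp$. Put
\[C_f=\fib(f_\sharp\Fp\to\Fp).\]
Concretely, $C_f$ is the sheafification of the presheaf that sends $y\in\cY(T)$ to the reduced chain complex of the fiber of $\cX(T)\to\cY(T)$ over $y$.

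\begin{definition}
Let $N\geq0$. The morphism $f$ is \emph{$N$-acyclic} if the homology sheaves $H_j(C_f)$ vanish for all $j\leq N$.
\end{definition}

\begin{lemma}\label{formal}
The class of $N$-acyclic morphisms is stable under base change and composition. If a morphism of presheaves is $N$-acyclic on every object, then its sheafification is $N$-acyclic.
\end{lemma}

\begin{proof}
The formation of $C_f$ commutes with base change and with sheafification. For composable $f$ and $g$ there is a fiber sequence $g_\sharp C_f\to C_{gf}\to C_g$. The functor $g_\sharp$ preserves connectivity, because it is left adjoint to the $t$-exact functor $g^*$.
\end{proof}

\begin{lemma}\label{nilpotent}
Let $f\colon X\to Y$ be a map of connected anima, where $\pi_1(Y)$ is a finite $p$-group. If $H_j(f)$ is bijective for $j\leq N+1$, then $f$ is $N$-acyclic.
\end{lemma}

\begin{proof}
The complex of chains on $Y$ with coefficients in $C_f$ is the fiber of $C_*(X)\to C_*(Y)$. Hence $H_j(Y;C_f)=0$ for $j\leq N$. Suppose that $H_j(C_f)$ is the lowest non-zero homology of $C_f$. Then $H_j(Y;C_f)$ is its module of $\pi_1(Y)$-coinvariants. This is non-zero, because the augmentation ideal of $\Fp[\pi_1(Y)]$ is nilpotent. Thus $j>N$.
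\end{proof}

\subsection{Hodge, de Rham and crystalline cohomology}

Let $\Syn_k$ be the site of affine syntomic $k$-schemes. A syntomic cover of such a scheme is again syntomic over $k$. Restriction of stacks to $\Syn_k$ therefore commutes with sheafification and preserves $N$-acyclic morphisms.

For a sheaf of complexes $\cF$ on $\Syn_k$ and a stack $\cY$, put
\[\cF(\cY)=\lim_{T\in\Syn_k,\ T\to\cY}\cF(T).\]
This applies to $\Lambda^iL_{-/k}$, to derived de Rham cohomology $\dR_{-/k}$, and to crystalline cohomology $R\Gamma_\crys$. For syntomic algebraic stacks it is the definition of \cite[Theorem~2.5 and Construction~2.7]{ABM21}.

\begin{proposition}\label{cohomology}
Let $f\colon\cX\to\cY$ be an $N$-acyclic morphism over $k$. Let $\cF$ be $\Lambda^iL_{-/k}[-i]$, $\dR_{-/k}$ or $R\Gamma_\crys$. Then the cofiber of $\cF(\cY)\to\cF(\cX)$ lies in $\sD^{\geq N+1}$. In particular, $f$ is a Hodge $(N+1)$-equivalence.
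\end{proposition}

\begin{proof}
The cotangent complex of a syntomic $k$-algebra has Tor-amplitude in $[-1,0]$. Hence $\Lambda^iL_{-/k}[-i]$ takes values in $\sD^{\geq0}$. By the conjugate filtration, so does $\dR_{-/k}$. These sheaves are $\Fp$-linear, and by adjunction the cofiber in question is $R\Hom(C_f,\cF|_{\cY})$. It lies in $\sD^{\geq N+1}$ because $C_f$ is $(N+1)$-connective.

The cofiber for crystalline cohomology is derived $p$-complete, and its reduction modulo $p$ is the cofiber for de Rham cohomology. It is thus a limit of iterated extensions of objects of $\sD^{\geq N+1}$.
\end{proof}

\section{Examples from general linear groups}

\subsection{Stable homology}

Fix $q\geq2$. Let $\Lambda=\mathbb Z/q$, and let $\sP$ be the category of finitely generated projective $\Lambda$-modules. A functor from the additive category $\sP^\op\times\sP$ to $\Fp$-vector spaces is \emph{polynomial of degree at most $b$} if its $(b+1)$-st cross effect vanishes.

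\begin{theorem}[Scorichenko; van der Kallen]\label{scor}
Given $a,b\geq0$, the following holds for every free $\Lambda$-module $V$ of sufficiently large finite rank. For every bifunctor $B$ that is polynomial of degree at most $b$, the functor $\GL(V)\to\GL(V)\times\sP$, $g\mapsto(g,g)$, induces an isomorphism
\[H_a\bigl(\GL(V);B(V,V)\bigr)\xrightarrow{\ \sim\ }\HH_a\bigl(\GL(V)\times\sP;B\bigr).\]
On the right, $B$ is pulled back from $\sP$.
\end{theorem}

In the colimit over the rank, this is Scorichenko's theorem; a published proof is \cite[Th\'eor\`eme~5.6]{Dja12}. For finite fields it is due to Betley \cite{Bet99} and Suslin \cite[Appendix]{FFSS99}. Both sides are independent of the rank beyond a bound that depends only on $a$ and $b$, by homological stability with coefficients of finite degree; see \cite{vdK80} and \cite[Theorem~5.11]{RWW17}.

We also use two classical facts.
\begin{enumerate}
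\item[(Q)] For fixed $j>0$ and large $r$, we have $H_j(\GL_r(\Fp);\Fp)=0$. This is Quillen's theorem \cite[\S11]{Qui72}, combined with stability.
\item[(BK)] For a finite group $H$, the map $BH\to BH^\wedge_p$ to the $p$-completion is an isomorphism on mod $p$ homology, and the homotopy groups of $BH^\wedge_p$ are finite $p$-groups \cite[VII.4.3]{BK72}.
\end{enumerate}

\subsection{Lowering the degree of a complex}

For a free $\Lambda$-module $V$ of finite rank, put $\Gamma=V\rtimes\GL(V)$. For a complex $M$ of $\Lambda$-modules, we let $\Gamma$ act on $\Hom(V,M)$ through $\GL(V)$.

\begin{proposition}\label{theta}
Given $q\geq 2$ and $N\geq0$, there exist such a module $V$, a $p$-finite anima $Z$, and a pointed map $z\colon B\Gamma\to Z$ with connected fiber, with the following property. For every complex $M$ of $\Lambda$-modules in non-negative degrees, there is an $N$-acyclic pointed map
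\[\theta_M\colon K\bigl(\Hom(V,M)[1]\bigr)/\Gamma\longrightarrow K(M[2])\times Z.\]
It is natural in $M$, and its second component is the projection to $B\Gamma$ followed by $z$. If $q=p$, we can take $Z$ to be a point.
\end{proposition}

\begin{proof}
Consider the functor
\[\cB\colon\sP^\op\times\sP\to\Ani,\qquad \cB(U',U)=K\bigl(\Hom(U',M)[1]\bigr)\times BU.\]
We first compute its coend. The anima $BU$ is the realization of the bar construction $[j]\mapsto U^j=\Hom(\Lambda^j,U)$. By (C3), $\int^{\sP}\cB$ is the realization of
\[[j]\longmapsto K\bigl(\Hom(\Lambda^j,M)[1]\bigr)=K(M[1])^j.\]
This is the bar construction of $K(M[1])$. Hence $\int^{\sP}\cB\simeq K(M[2])$, naturally in $M$.

Next, $\cB(V,V)/\GL(V)=K(\Hom(V,M)[1])/\Gamma$. By (C2), the functor $\GL(V)\to\GL(V)\times\sP$ therefore induces a natural pointed map
\begin{equation}\label{compare}
K\bigl(\Hom(V,M)[1]\bigr)/\Gamma\longrightarrow K(M[2])\times B\GL(V).
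\end{equation}

The functor $\cB$ has connected values and takes direct sums to products. By the K\"unneth formula, the $(b+1)$-st cross effect of $H_b\cB$ is the degree $b$ part of a tensor product of $b+1$ reduced homologies of connected anima. This is zero, so $H_b\cB$ is polynomial of degree at most $b$, for every $M$.

By Theorem~\ref{scor}, we can choose $V$, independently of $M$, so that \eqref{compare} induces isomorphisms on the terms $E^2_{a,b}$ of (C1) for $a+b\leq N+2$. Then \eqref{compare} is bijective on homology in degrees at most $N+1$.

Put $Z=\tau_{\leq N+1}\bigl(B\GL(V)^\wedge_p\bigr)$. By (BK), $Z$ is $p$-finite and $B\GL(V)\to Z$ is bijective on homology in degrees at most $N+1$. If $q=p$, we enlarge $V$ and take $Z$ to be a point instead, which has the same properties by (Q). Let $\theta_M$ be the composite of \eqref{compare} with the map to $K(M[2])\times Z$. The fundamental group of this target is the finite $p$-group $\pi_1(Z)$. Thus $\theta_M$ is $N$-acyclic by Lemma~\ref{nilpotent}. Finally, $z=\theta_0$ is $N$-acyclic, so its fiber is connected.
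\end{proof}

Since $V$ does not depend on $M$, and $M$ is not required to be finitely generated, we can apply the proposition to functors of points.

\begin{corollary}\label{deloop}
Keep the notation of Proposition~\ref{theta}. Let $G$ be a finite flat group scheme over $R$. Let $M$ be a bounded complex of finite $G$-modules in non-negative degrees, with all terms killed by $q$. There is an $N$-acyclic pointed morphism
\[K\bigl(\Hom(V,M)[1]\bigr)/(G\times\Gamma)\longrightarrow \bigl(K(M[2])/G\bigr)\times Z,\]
whose second component is the projection to $B\Gamma$ followed by $z$.
\end{corollary}

\begin{proof}
For each $T$, the map $\theta_{M(T)}$ is $G(T)$-equivariant by naturality. Passing to homotopy quotients by $G(T)$ does not change its fibers. We obtain a morphism of presheaves that is $N$-acyclic on every object, and we apply Lemma~\ref{formal}.
\end{proof}

\begin{example}\label{EM}
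Let $\Pi$ be a finite flat commutative group scheme killed by $p$. Applying Corollary~\ref{deloop} with $q=p$ a total of $n-1$ times gives an $N$-acyclic morphism
\[B\Bigl(\Hom\bigl(V^{\otimes(n-1)},\Pi\bigr)\rtimes\Gamma^{n-1}\Bigr)\longrightarrow B^n\Pi.\]
\end{example}

\section{Classifying stacks approximating finite higher gerbes}

Throughout this section we fix $N\geq0$.

\subsection{Approximable stacks}

\begin{definition}
A pointed stack $\cY$ over $R$ is \emph{approximable} if there is a finite flat group scheme $G$ over $R$ and a pointed $N$-acyclic morphism $BG\to\cY$.
\end{definition}

\begin{convention}\label{two}
The same definition makes sense for pointed anima, with finite groups in place of finite flat group schemes. Corollary~\ref{deloop}, Construction~\ref{resolution} and Lemmas~\ref{closure}, \ref{twist} and~\ref{induction} hold in that setting with the same proofs. We use this in Lemma~\ref{fiber}.
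\end{convention}

\begin{lemma}\label{closure}
Let $f\colon\cX\to\cY$ be a pointed morphism.
\begin{enumerate}
\item[(1)] If $f$ is $N$-acyclic and $\cX$ is approximable, then $\cY$ is approximable.
\item[(2)] If $\cY$ is approximable and the fiber of $f$ over the base point is $BH$, with $H$ finite flat, then $\cX$ is approximable.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma~\ref{formal}. For (2), choose a pointed $N$-acyclic morphism $BG\to\cY$ and put $\cX'=\cX\times_{\cY}BG$. Then $\cX'\to\cX$ is $N$-acyclic. The fiber sequence $BH\to\cX'\to BG$ shows that $\cX'$ is pointed, connected and $1$-truncated. Thus $\cX'=BG'$, where the sheaf of groups $G'$ is an extension of $G$ by $H$. As $G'\to G$ is an $H$-torsor, $G'$ is a finite flat group scheme.
\end{proof}

\begin{notation}
For a complex $M=(M_m\to\cdots\to M_1)$ in degrees $1,\ldots,m$, we write $M'$ for its quotient $(M_m\to\cdots\to M_2)$ in degrees $2,\ldots,m$. There is a fiber sequence
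\begin{equation}\label{stupid}
BM_1\longrightarrow K(M)\longrightarrow K(M').
\end{equation}
\end{notation}

\begin{construction}\label{resolution}
Let $\Pi$ be a finite $G$-module and $m\geq1$. A class $c\in H^{m+1}(BG,*;\Pi)$ determines a $B^m\Pi$-torsor $\cZ_c\to BG$, trivialized over the base point. In particular $\cZ_c$ is pointed.

A \emph{finite resolution} of $c$ consists of an exact sequence of finite $G$-modules
\[0\to\Pi\to M_m\to\cdots\to M_1\to0\]
and a class $e\in H^2(BG,*;M_1)$ that maps to $c$ under $M_1[2]\to M[1]\simeq\Pi[m+1]$. For abstract groups, this is the familiar description of cohomology by crossed extensions; compare \cite{Hue80}.

Finite resolutions are obtained by dimension shifting. If $m\geq2$ and $c$ vanishes under an embedding $\Pi\hookrightarrow M_m$ of finite $G$-modules, then $c$ is the boundary of a class in $H^m(BG,*;M_m/\Pi)$. If this step can be repeated, we reach degree $2$ after $m-1$ steps.
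\end{construction}

\begin{lemma}\label{twist}
Let $(M,e)$ be a finite resolution of $c$. If $K(M')/G$ is approximable, then so is $\cZ_c$.
\end{lemma}

\begin{proof}
The $K(M)$-torsor $\cZ_c$ over $BG$ is induced from the $BM_1$-torsor with class $e$. The composite in \eqref{stupid} is zero, so the $K(M')$-torsor induced from $\cZ_c$ is trivial. Since $e$ is a relative class, this trivialization is compatible with base points. We obtain a pointed morphism $\cZ_c\to K(M')/G$ over $BG$. Over the base point of $BG$ it is $K(M)\to K(M')$, so its fiber is $BM_1$. Now apply Lemma~\ref{closure}(2).
\end{proof}

\subsection{Stacks associated with complexes}

For each $q\geq2$, choose $V$, $\Gamma$ and $z\colon B\Gamma\to Z$ as in Proposition~\ref{theta}, with $Z$ a point if $q=p$. Let $F_q$ be the fiber of $z$. It is a truncated mod $p$ version of Dror's acyclic space \cite{Dro72}.

\begin{lemma}\label{induction}
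Suppose that the anima $F_q$ is approximable. Let $G$ be a finite flat group scheme, and let $M$ be a complex of finite $G$-modules in degrees $1,\ldots,m$, with all terms killed by $q$. Then $K(M)/G$ is approximable.
\end{lemma}

\begin{proof}
Choose a finite group $H$ and a pointed $N$-acyclic map $BH\to F_q$. Composing with $F_q\to B\Gamma$ gives a homomorphism $H\to\Gamma$.

We argue by induction on $m$, for all $G$ at once. For $m=0$ the stack is $BG$. Let $m\geq1$. By \eqref{stupid} and Lemma~\ref{closure}(2), it is enough to treat $K(M')/G$. Put $Q=\Hom(V,M')[-1]$, a complex of finite $(G\times\Gamma)$-modules in degrees $1,\ldots,m-1$. Corollary~\ref{deloop}, applied to $M'[-2]$, gives an $N$-acyclic morphism
\begin{equation}\label{step}
K(Q)/(G\times\Gamma)\longrightarrow\bigl(K(M')/G\bigr)\times Z.
\end{equation}
Consider the pointed morphisms
\[K(Q)/(G\times H)\longrightarrow\bigl(K(Q)/(G\times\Gamma)\bigr)\times_{B\Gamma}F_q\longrightarrow K(M')/G.\]
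The first is a base change of $BH\to F_q$. The second is the base change of \eqref{step} along the base point of $Z$. Hence both are $N$-acyclic. The stack on the left is approximable by induction, and Lemma~\ref{closure}(1) finishes the proof.
\end{proof}

\begin{lemma}\label{fiber}
The anima $F_q$ is approximable for every $q\geq2$.
\end{lemma}

\begin{proof}
We work with anima and finite groups, as in Convention~\ref{two}. For $q=p$, the fiber of $z$ is $B\Gamma$ and there is nothing to prove. Hence the conclusion of Lemma~\ref{induction} holds for complexes killed by $p$.

We claim that $\cZ_c$ is approximable for every finite group $H$ and every $c\in H^j(BH,*;\Fp)$ with $j\geq2$. Indeed, relative cohomology agrees with group cohomology in degrees at least $2$. Each finite $\Fp[H]$-module embeds in a finite coinduced $\Fp[H]$-module, which has no higher cohomology. Thus $c$ has a finite resolution with all terms killed by $p$, and the claim follows from Lemma~\ref{twist}.

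Now let $q$ be arbitrary. Since $Z$ is $p$-finite, each higher homotopy group of $Z$ has a filtration by $\pi_1(Z)$-submodules with quotients $\Fp$. We can therefore refine the Postnikov tower to a tower
\[Z=Z_s\to\cdots\to Z_1=B\pi_1(Z)\]
in which the fiber of $Z_{i+1}\to Z_i$ is $B^{j_i}\Fp$, with $j_i\geq2$. Let $Y_i$ be the fiber of $B\Gamma\to Z_i$, so that $Y_s=F_q$.

As $F_q$ is connected, $\Gamma\to\pi_1(Z)$ is surjective, and $Y_1$ is the classifying anima of its kernel. Moreover, $Y_{i+1}$ is the fiber of a pointed map $Y_i\to B^{j_i}\Fp$. Suppose that $BH\to Y_i$ is pointed and $N$-acyclic, with $H$ finite. Then $BH\times_{Y_i}Y_{i+1}$ has the form $\cZ_c$, so it is approximable by the claim. Its projection to $Y_{i+1}$ is $N$-acyclic, so $Y_{i+1}$ is approximable. The lemma follows by induction on $i$.
\end{proof}

A finite flat commutative group scheme over $R$ is killed by some positive integer. Lemmas~\ref{induction} and~\ref{fiber} thus give the following result.

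\begin{theorem}\label{linear}
Let $G$ be a finite flat group scheme over a Noetherian ring $R$, and let $M$ be a bounded complex of finite $G$-modules in positive degrees. Then $K(M)/G$ is approximable. In particular, $B^n\Pi$ is approximable for every finite flat commutative group scheme $\Pi$ and every $n\geq1$.
\end{theorem}

\subsection{Effacing flat cohomology classes}

We now work over $k$ and show that finite resolutions always exist. The argument used for finite groups fails for a non-reduced $G$ in two ways. The coinduced module of a finite module may have positive dimension, and the schemes $G^a$ may have higher flat cohomology. We avoid both problems by coinducing a smooth group and then passing to its finite submodules.

\begin{lemma}\label{closed}
Suppose that $k$ is algebraically closed. Let $G$ be a finite group scheme, $\Pi$ a finite $G$-module and $i\geq1$. Every class in $H^i(BG,\Pi)$ vanishes under some embedding of $\Pi$ in a finite $G$-module.
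\end{lemma}

\begin{proof}
Choose an embedding $\iota\colon\Pi\hookrightarrow A_0$ in a smooth affine commutative group, ignoring the action of $G$. Let $A$ be the Weil restriction given by
\[A(T)=A_0(G\times T),\]
with $G$ acting by $(hf)(g)=f(gh)$. It is again smooth, affine and commutative. The map $x\mapsto(g\mapsto\iota(gx))$ is a $G$-equivariant embedding $\Pi\hookrightarrow A$.

\medskip\noindent\emph{Step 1: finite submodules of $A$.}
Let $r$ be large enough that the $r$-fold relative Frobenius $F^r$ kills the identity component of $G$. Let $\Phi\subset A(k)$ be a finite $G(k)$-stable subgroup, and put
\[J_{r,\Phi}=\ker(F^r\colon A\to A^{(r)})+\Phi.\]
This finite subgroup scheme is the preimage of $\Phi^{(r)}$ under $F^r$. We have $F^r(ga)=F^r(g)F^r(a)$, and $F^r\colon G\to G^{(r)}$ factors through the reduced subgroup, which preserves $\Phi^{(r)}$. Hence $J_{r,\Phi}$ is $G$-stable.

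Let $T$ be a finite $k$-scheme and $x\in A(T)$ a torsion element. The values of $x$ at the closed points of $T$ are torsion, so they lie in some $\Phi$. Then $x\in J_{r,\Phi}(T)$ for large $r$. In particular, every finite subgroup scheme of $A$ lies in some $J_{r,\Phi}$. The finite $G$-submodules $J\subset A$ containing $\Pi$ therefore form a filtered system, and
\begin{equation}\label{torsion}
\colim_J J(T)=A(T)_{\mathrm{tors}}.
\end{equation}

\medskip\noindent\emph{Step 2: $\colim_J H^b(T,J)=0$ for $b>0$ and $T$ finite.}
We may assume that $T$ is local, hence strictly henselian. The smooth groups $A$ and $A/J$ have no higher cohomology on $T$. Thus $H^b(T,J)=0$ for $b\geq2$, and $H^1(T,J)$ is the cokernel of $A(T)\to(A/J)(T)$.

Let $y\in(A/J)(T)$. As $A(k)\to(A/J)(k)$ is surjective, we may change $y$ by an element of $A(k)$ and assume that it vanishes at the closed point. Then $y$ factors through a Frobenius kernel of $A/J$. The preimage of this kernel in $A$ is finite, so it lies in a finite $G$-submodule $J'$ by Step~1. The image of $y$ in $(A/J')(T)$ is zero. Hence its class vanishes in $H^1(T,J')$.

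\medskip\noindent\emph{Step 3: descent.}
For each $J$, descent along $\Spec k\to BG$ gives a first quadrant spectral sequence
\[E_1^{a,b}=H^b(G^a,J)\Longrightarrow H^{a+b}(BG,J).\]
We pass to the colimit over $J$. By Step~2 and \eqref{torsion}, $\colim_JH^i(BG,J)$ is the $i$-th cohomology of the torsion subcomplex of the cochain complex
\[A(k)\to A(G)\to A(G^2)\to\cdots.\]
Since $A$ is coinduced, this complex has the usual contracting homotopy in positive degrees, namely
\[(sf)(g_1,\ldots,g_{a-1})(g)=f(g,g_1,\ldots,g_{a-1})(1).\]
The homotopy is additive, so it preserves torsion subgroups. Therefore $\colim_JH^i(BG,J)=0$ for $i\geq1$, which proves the lemma.
\end{proof}

\begin{proposition}\label{efface}
Let $G$ be a finite group scheme over the perfect field $k$, let $\Pi$ be a finite $G$-module, and let $i\geq2$. Every class $c\in H^i(BG,*;\Pi)$ vanishes under some embedding of $\Pi$ in a finite $G$-module. Consequently, $c$ has a finite resolution.
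\end{proposition}

\begin{proof}
Every finite extension $k'/k$ is \'etale. Hence $\Res_{k'/k}$ takes finite $G_{k'}$-modules to finite $G$-modules, and $H^*(BG,\Res_{k'/k}\Pi')=H^*(BG_{k'},\Pi')$. The same formula holds with $\Spec k$ in place of $BG$. Consider the exact sequence
\[H^{i-1}(\Spec k,\Pi)\to H^i(BG,*;\Pi)\to H^i(BG,\Pi).\]

By Lemma~\ref{closed}, the image of $c$ on the right vanishes under an embedding defined over $\bar k$. The embedding and the vanishing both descend to a finite extension $k'$, giving $\Pi_{k'}\hookrightarrow\Pi'$. After replacing $\Pi$ by $\Res_{k'/k}\Pi'$, we may assume that $c$ comes from $H^{i-1}(\Spec k,\Pi)$. As $i\geq2$, a class in this group vanishes over $\bar k$, hence over a finite extension $k''$. It then vanishes under $\Pi\hookrightarrow\Res_{k''/k}\Pi_{k''}$.

The last assertion follows by the dimension shifting in Construction~\ref{resolution}.
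\end{proof}

\subsection{Completion of the proof}

\begin{theorem}\label{KT}
Let $\cY$ be a finite higher gerbe over $k$ and $N\geq0$. There is a finite group scheme $G$ over $k$ with a pointed $N$-acyclic morphism $BG\to\cY$.
\end{theorem}

\begin{proof}
Since $\cY$ is truncated, it suffices to show by induction that each $\tau_{\leq m}\cY$ is approximable. For $m=1$ this stack is $B\pi_1(\cY)$.

Let $m\geq2$, and choose a pointed $N$-acyclic morphism $BG\to\tau_{\leq m-1}\cY$. Put
\[\cZ=BG\times_{\tau_{\leq m-1}\cY}\tau_{\leq m}\cY.\]
Then $\cZ\to BG$ is an $m$-gerbe banded by the finite $G$-module $\Pi=\pi_m(\cY)$. Such gerbes are $B^m\Pi$-torsors \cite[\S7.2.2]{Lur09}, and the base point of $\cZ$ trivializes the torsor over the base point of $BG$. Thus $\cZ=\cZ_c$ for a class $c\in H^{m+1}(BG,*;\Pi)$.

By Proposition~\ref{efface}, $c$ has a finite resolution $(M,e)$. The stack $K(M')/G$ is approximable by Theorem~\ref{linear}, so $\cZ$ is approximable by Lemma~\ref{twist}. Finally, $\cZ\to\tau_{\leq m}\cY$ is $N$-acyclic by base change, and we apply Lemma~\ref{closure}(1).
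\end{proof}

\begin{remark}
The ground field is used only to construct finite resolutions. We do not know whether they always exist over a discrete valuation ring of mixed characteristic. For this reason Theorem~\ref{mixed} below is limited to stacks associated with complexes.
\end{remark}

\section{Smooth projective varieties approximating finite higher gerbes}

We now pass from classifying stacks to varieties, using the Godeaux--Serre construction in the following form. For the existence statement see \cite[\S4.2]{Ray79}, \cite[\S2.2]{BMS18} and the proof of \cite[Theorem~1.2]{ABM21}. The last statement is the weak Lefschetz theorem of \cite[\S5]{ABM21}.

\begin{theorem}[Raynaud; Antieau--Bhatt--Mathew]\label{GS}
Let $R$ be $k$ or a complete discrete valuation ring with residue field $k$. Let $G$ be a finite flat group scheme over $R$ and $d\geq1$. There is a representation of $G$ on a finite free $R$-module $E$, and a $G$-stable complete intersection $Y\subset\mathbb P(E)$ of relative dimension $d$, such that $G$ acts freely on $Y$ and $X=Y/G$ is smooth and projective over $R$. The morphism $X_k\to[\mathbb P(E)/G]_k$ is a Hodge $d$-equivalence.
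\end{theorem}

\begin{theorem}\label{variety}
Let $\cY$ be a finite higher gerbe over $k$ and $d\geq1$. There is a smooth projective variety $X$ of dimension $d$ with a Hodge $d$-equivalence $X\to\cY\times B\Gm$. The induced maps on de Rham and crystalline cohomology are bijective in degrees less than $d$ and injective in degree $d$.
\end{theorem}

\begin{proof}
By Theorem~\ref{KT}, there is a $d$-acyclic morphism $BG\to\cY$ with $G$ finite. Choose $E$ and $X$ as in Theorem~\ref{GS}, and consider
\[X\longrightarrow[\mathbb P(E)/G]\longrightarrow BG\times B\Gm\longrightarrow\cY\times B\Gm,\]
where the morphism to $B\Gm$ classifies $\cO(1)$.

The first arrow is a Hodge $d$-equivalence. The Hodge cohomology of $BG\times B\Gm$ is the polynomial ring over that of $BG$ on a class $h$ of bidegree $(1,1)$. By the projective bundle formula \cite[Proposition~5.11]{ABM21}, the Hodge cohomology of $[\mathbb P(E)/G]$ is free over that of $BG$ on the classes $h^i$ with $0\leq i<\dim E$. Since $\dim E>d$, the second arrow is a Hodge $d$-equivalence.

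By the conjugate filtration, the cofibers of the first two arrows on de Rham cohomology lie in $\sD^{\geq d}$. The same holds for crystalline cohomology by derived $p$-completeness. The third arrow is $d$-acyclic by base change, so Proposition~\ref{cohomology} applies to it.

Finally, $H^0(X,\cO)=H^0(BG\times B\Gm,\cO)=k$, so the smooth projective scheme $X$ is geometrically integral.
\end{proof}

\begin{theorem}\label{mixed}
Let $R$ be a complete discrete valuation ring with residue field $k$. Let $M$ be a bounded complex of finite flat commutative group schemes over $R$ in positive degrees, and let $d\geq1$. There is a smooth projective $R$-scheme $X$ of relative dimension $d$ with a morphism $X\to K(M)\times B\Gm$ whose special fiber has the properties in Theorem~\ref{variety}.
\end{theorem}

\begin{proof}
Theorem~\ref{linear} gives a $d$-acyclic morphism $BG\to K(M)$ over $R$. It remains $d$-acyclic after base change to $k$. Choose $X$ over $R$ by Theorem~\ref{GS}, and apply the preceding proof to the special fiber.
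\end{proof}

We finish with two applications. Recall from \cite{MR23} that the unipotent homotopy type of a variety $X$ is the affine stack $\mathbf U(X)=\Spec R\Gamma(X,\cO)$ in the sense of To\"en. After a choice of base point, its homotopy sheaves are the group schemes $\pi_i^{\mathrm U}(X)$.

\begin{corollary}\label{unipotent}
Suppose that $k$ is algebraically closed. Let $\cY$ be an $n$-truncated finite higher gerbe with unipotent homotopy group schemes. For every $d>n$, there is a smooth projective variety $X$ of dimension $d$ with $\tau_{\leq n}\mathbf U(X)\simeq\cY$. In particular, $\pi_i^{\mathrm U}(X)\simeq\pi_i(\cY)$ for $i\leq n$.
\end{corollary}

\begin{proof}
We use two results of To\"en \cite[Th\'eor\`emes~2.4.1 and~2.4.5]{Toe06}. A pointed connected fpqc stack is affine if and only if its homotopy sheaves are unipotent affine group schemes. A pointed affine stack with $H^0(\cO)=k$ is connected.

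Thus $\cY=\Spec A$, where $A=R\Gamma(\cY,\cO)$. Take $X$ as in Theorem~\ref{variety} and put $A'=R\Gamma(X,\cO)$. The cofiber $C$ of $A\to A'$ lies in $\sD^{\geq d}$. The fiber of $\mathbf U(X)\to\cY$ is the affine stack $S=\Spec(A'\otimes_Ak)$, and a $k$-point of $X$ gives it a base point.

The augmentation ideal $I$ of $A$ lies in $\sD^{\geq1}$. The bar construction gives an exhaustive filtration of $C\otimes_Ak$ with graded pieces $C\otimes_k(I[1])^{\otimes j}$, all of which lie in $\sD^{\geq d}$. Hence $H^0(S,\cO)=k$ and $H^i(S,\cO)=0$ for $0<i<d$.

It follows that $S$ is connected. If $\pi_i(S)$ is its first non-trivial homotopy group scheme, then $H^i(S,\cO)=\Hom(\pi_i(S),\mathbb G_a)$, which is non-zero by unipotence. Therefore $i\geq d$, and $\mathbf U(X)\to\cY$ is an isomorphism on homotopy sheaves in degrees less than $d$.
\end{proof}

Taking $\cY=\prod_{i=1}^nB^i\Pi_i$ gives the corollary stated in the introduction.

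For a finite commutative group scheme $\Pi$, a cohomology class on $B^n\Pi$ is a cohomology operation defined on $H^n_{\mathrm{fppf}}(-,\Pi)$. Theorem~\ref{variety} shows that smooth projective varieties detect all such operations.

\begin{corollary}
Let $\Pi$ be a finite commutative group scheme over $k$ and $n,d\geq1$. There is a smooth projective variety $X$ of dimension $d$ and a class $x\in H^n_{\mathrm{fppf}}(X,\Pi)$ with the following property. For every non-zero class $\varphi$ of total degree at most $d$ in the Hodge, de Rham or crystalline cohomology of $B^n\Pi$, we have $\varphi(x)\neq0$. If $\Pi$ lifts to a finite flat commutative group scheme over $W(k)$, then $(X,x)$ can be chosen to lift to $W(k)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{variety} to $B^n\Pi$, or Theorem~\ref{mixed} to its lift, and let $x$ be the class of the morphism $X\to B^n\Pi$. The projection $B^n\Pi\times B\Gm\to B^n\Pi$ has a section, so pullback from $B^n\Pi$ to $X$ is injective in degrees at most $d$.
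\end{proof}

\begin{thebibliography}{FFSS99}

\bibitem[ABM21]{ABM21} B. Antieau, B. Bhatt and A. Mathew, \emph{Counterexamples to Hochschild--Kostant--Rosenberg in characteristic $p$}, Forum Math. Sigma 9 (2021).

\bibitem[AH62]{AH62} M. F. Atiyah and F. Hirzebruch, \emph{Analytic cycles on complex manifolds}, Topology 1 (1962).

\bibitem[Bas26]{Bas26} G. Bassan, \emph{Finite group schemes as fundamental group schemes of smooth projective varieties}, arXiv:2608.27246.

\bibitem[B\'eg80]{Beg80} L. B\'egueri, \emph{Dualit\'e sur un corps local \`a corps r\'esiduel alg\'ebriquement clos}, M\'em. Soc. Math. France 4 (1980).

\bibitem[Bet99]{Bet99} S. Betley, \emph{Stable $K$-theory of finite fields}, $K$-Theory 17 (1999).

\bibitem[BMS18]{BMS18} B. Bhatt, M. Morrow and P. Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 128 (2018).

\bibitem[BK72]{BK72} A. K. Bousfield and D. M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

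\bibitem[Dja12]{Dja12} A. Djament, \emph{Sur l'homologie des groupes unitaires \`a coefficients polynomiaux}, J. $K$-Theory 10 (2012); arXiv:1104.1507.

\bibitem[Dro72]{Dro72} E. Dror, \emph{Acyclic spaces}, Topology 11 (1972).

\bibitem[FFSS99]{FFSS99} V. Franjou, E. Friedlander, A. Scorichenko and A. Suslin, \emph{General linear and functor cohomology over finite fields}, Ann. of Math. 150 (1999).

\bibitem[Hue80]{Hue80} J. Huebschmann, \emph{Crossed $n$-fold extensions of groups and cohomology}, Comment. Math. Helv. 55 (1980).

\bibitem[vdK80]{vdK80} W. van der Kallen, \emph{Homology stability for linear groups}, Invent. Math. 60 (1980).

\bibitem[KT76]{KT76} D. M. Kan and W. P. Thurston, \emph{Every connected space has the homology of a $K(\pi,1)$}, Topology 15 (1976).

\bibitem[LY26]{LY26} S. Li and Y. Yang, \emph{On de Rham--Witt cohomology of classifying stacks}, arXiv:2604.03062.

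\bibitem[Lur09]{Lur09} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem[Mon21]{Mon21} S. Mondal, \emph{Dieudonn\'e theory via cohomology of classifying stacks}, Forum Math. Sigma 9 (2021).

\bibitem[MR23]{MR23} S. Mondal and E. Reinecke, \emph{Unipotent homotopy theory of schemes}, arXiv:2302.10703.

\bibitem[Qui72]{Qui72} D. Quillen, \emph{On the cohomology and $K$-theory of the general linear groups over a finite field}, Ann. of Math. 96 (1972).

\bibitem[RWW17]{RWW17} O. Randal-Williams and N. Wahl, \emph{Homological stability for automorphism groups}, Adv. Math. 318 (2017).

\bibitem[Ray79]{Ray79} M. Raynaud, \emph{``$p$-torsion'' du sch\'ema de Picard}, Ast\'erisque 64 (1979).

\bibitem[Ser58]{Ser58} J.-P. Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'ia algebraica, Mexico City, 1958.

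\bibitem[To\"e06]{Toe06} B. To\"en, \emph{Champs affines}, Selecta Math. 12 (2006).

\end{thebibliography}

\end{document}
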